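\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}\newcommand{\fh}{\mathfrak h}\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fs}{\mathfrak s}
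\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\su}{\mathfrak{su}}\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}\newcommand{\cO}{\overline\Omega}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Compact causal homogeneous spaces,\\ boundary components and wedge regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Neeb, the only flag manifolds of simple Lie groups with an
invariant causal structure are the Shilov boundaries of symmetric tube domains.
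We remove the hypotheses on the group and on the stabilizer. For an arbitrary
connected Lie group $G$ and a closed subgroup $H$ such that $G/H$ is compact or
of finite invariant volume, we give necessary and sufficient conditions for $G/H$
to be causal. These spaces fiber over manifolds of boundary components of bounded
symmetric domains. All ranks occur, and so do domains that are not of tube type.

Unless $\g$ is compact semisimple, a lattice quotient of $G$ is causal exactly
when $G$ has a biinvariant causal structure. We also find simply connected
compact causal spaces of non-compact semisimple groups, and we characterize the
finite coverings of causal flag manifolds by the existence of wedge regions.

\nin{\bf Keywords:} causal homogeneous space, invariant cone, hermitian Lie
algebra, cocompact subgroup, lattice, Euler element
\end{abstract}

\tableofcontents

\section{Introduction}

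Let $G$ be a connected Lie group and $H$ a closed subgroup. A closed convex cone
is called {\it proper} if it is pointed and generating, and $M=G/H$ is {\it causal}
if $\g/\fh$ contains an $\Ad(H)$-invariant proper cone $C$. Its translates form an
invariant cone field $(C_m)_{m\in M}$, a {\it causal structure}. In Algebraic
Quantum Field Theory such spaces serve as models of spacetime. Modular groups of
local algebras are generated by {\it Euler elements} $h\in\g$, for which
$\ad h$ is non-zero and diagonalizable with spectrum in $\{0,\pm1\}$
(\cite{MN24}), and wedge regions are components of the {\it positivity region}
\[ W_M^+(h)=\{gH \colon \Ad(g)^{-1}h+\fh\in C^\circ\}. \]

The best known compact causal spaces are the Shilov boundaries of symmetric tube
domains (\cite{Ka91}). Mack and de Riese characterized their universal coverings
under several assumptions on the stabilizer (\cite{MdR07}). Neeb then proved that,
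for $G$ semisimple and $H$ parabolic, products of these Shilov boundaries are the
only causal spaces (\cite[Thm.~2.5]{Ne25a}; see also \cite[\S3.4]{Ne25b}). To our
knowledge this is the strongest classification of its kind so far.

The goal of this paper is to treat all connected Lie groups and all cocompact
stabilizers. Spaces of finite volume need no extra work, so we call $M$
{\it small} if it is compact or carries a finite invariant measure. We may and do
assume that $\dim M>0$ and that $M$ is {\it effective}, i.e., that $\fh$ contains
no non-zero ideal of $\g$. Our main result, Theorem~\ref{thm:main}, states that a
small space is causal if and only if it satisfies three conditions of the
following form.
\begin{itemize}
\item[(C1)] $\g$ is a direct sum of compact simple ideals, hermitian simple ideals,
and a semidirect product of a two-step nilpotent and a reductive Lie algebra.
\item[(C2)] In each hermitian ideal, $H$ normalizes a parabolic subalgebra which is
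maximal or improper, and $\fh$ contains a specific ideal $\ff$ of it. Modulo these
ideals, $\fh$ is a subalgebra $\fy$ of an explicit compact Lie algebra $\fc$.
\item[(C3)] Some $H$-fixed functional on $\fc/\fy$ satisfies explicit positivity
conditions.
\end{itemize}
As the list includes all lattice quotients of hermitian groups, the classification
is necessarily one modulo lattices.

For a non-compact simple group the answer depends only on $\fh$
(Corollary~\ref{cor:simple}). The Lie algebra $\g$ has to be hermitian, say of real
rank $r$, and there are $r+1$ families, indexed by $k=0,\dots,r$. For $k=0$, the
subgroup $H$ is a lattice. For $k\ge1$, the space $M$ fibers over the manifold of
boundary components of rank $r-k$, and the fiber is homogeneous under a group with
the Lie algebra $\fl$ from Table~1. Flag manifolds are the case $\fl=0$.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
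$\g$ & $r$ & $\fl$ for $k=1,\dots,r$\\ \hline
$\fsp_{2r}(\R)$ & $r$ & $\fsp_{2r-2k}(\R)$\\
$\su_{r,s}(\C)$, $r\le s$ & $r$ & $\fu_{r-k,s-k}(\C)$\\
$\so^*(2n)$, $n\ge4$ & $\lfloor n/2\rfloor$ & $\so^*(2n-4k)$, plus $\su_2(\C)$ if $k=1$\\
$\so_{2,d}(\R)$, $d\ge3$ & $2$ & $\fsl_2(\R)\oplus\so_{d-2}(\R)$;\quad $0$\\
$\fe_{6(-14)}$ & $2$ & $\su_{1,5}(\C)$;\quad $\R$\\
$\fe_{7(-25)}$ & $3$ & $\so_{2,10}(\R)$;\quad $\fsl_2(\R)$;\quad $0$\\ \hline
\end{tabular}\\[2mm]
Table 1: The Lie algebras acting on the fibers
\end{center}

The Lorentzian counterparts of our problem have a long history. Connected isometry
groups of compact Lorentzian manifolds were classified in \cite{AS97,Ze98}, and
essential conformal actions on compact (locally) homogeneous spaces are studied in
\cite{BDZ25,Me25}. These papers rely on the quadratic form, which general cones do
not provide. The difference is real: the conformal group of a compact simply
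connected analytic Lorentzian manifold is compact (\cite{MP22}), whereas
$\SU_{1,n}(\C)$ acts causally on $\bS^{2n-1}\times\bS^3$ (Example~\ref{ex:sc}).
For invariant orders on spaces with irreducible isotropy, see \cite{Ko08}.

Several ingredients of our proof are adapted from earlier work. The use of Poincar\'e
recurrence goes back to Furstenberg's proof of the Borel density theorem
(\cite{Fu76}). The parabolic subalgebra attached to a cocompact subgroup comes from
\cite{Wi90}, and \cite{BDZ25} starts in a similar way. The treatment of abelian ideals
follows \cite[Lemma~2.1]{Ne25a}. The Lie algebras in (C1) and the cones in
Lemma~\ref{lem:jacobi} are familiar from the theory of invariant cones
(\cite{Sp88,HNO94,Ne99}), and Lemma~\ref{lem:ext} is a variant of
\cite[Lemma~B.2]{MNO23}.

The {\bf paper is organized} as follows. Section~\ref{sec:herm} collects the facts
on hermitian Lie algebras that we need. In Section~\ref{sec:rec} we show that a cone
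invariant under a subgroup of finite covolume is preserved by certain limits of
elements of the ambient group. This replaces the invariance under a full parabolic
subgroup on which \cite{Ne25a} is based. The classification is proved in
Section~\ref{sec:class} and illustrated in Section~\ref{sec:appl}. In
Section~\ref{sec:wedge} we determine the spaces with wedge regions, and
Section~\ref{sec:persp} lists two open problems.

\medskip
\nin{\bf Notation:}
\begin{itemize}
\item $C^\circ$ is the interior and $C^\star$ the dual cone of a cone $C$.
\item $G_e$ is the identity component of $G$, and $\Inn(\g)=\langle e^{\ad\g}\rangle$.
\item $\fz$ is the center and $\fn$ the largest nilpotent ideal of $\g$.
\item $\kappa$ is the Cartan--Killing form. We use it to regard each simple ideal
$\fs$ of $\g$ as a direct summand of $\g^*$.
\item $E:=\fh^\perp\subseteq\g^*$ is the dual space of $\g/\fh$. So $M$ is causal if
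and only if $E$ contains an $H$-invariant proper cone.
\end{itemize}

\section{Parabolic subalgebras of hermitian Lie algebras}\label{sec:herm}

Let $\fs$ be a non-compact simple real Lie algebra with Cartan involution $\theta$.
We fix a maximal abelian subspace $\fa\subseteq\fs^{-\theta}$, with centralizer $\fm$
in $\fs^\theta$, restricted roots $\Sigma\supseteq\Sigma^+$ and highest root $\beta$,
and put $\fs_+:=\sum_{\alpha\in\Sigma^+}\fs_\alpha$. Every non-zero $y\in\fs_\alpha$ has
a positive multiple which is {\it normalized}, meaning that
$[y,\theta y]=-\alpha^\vee$. Then $(\alpha^\vee,y,-\theta y)$ is an $\fsl_2$-triple.
The Weyl group conjugates of $\beta$ are called {\it long}. For a long root $\alpha$,
the eigenvalues of $\ad\alpha^\vee$ lie in $[-2,2]$, and $\pm2$ occurs only on
$\fs_{\pm\alpha}$. Hence, for $0\ne y\in\fs_\alpha$,
\begin{equation}\label{eq:long}
(\ad y)^3=0,\qquad (\ad y)^2\fs_{-\alpha}=\fs_\alpha,\qquad
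(\ad y)^2\Big(\fm+\fa+\sum_{\delta\ne-\alpha}\fs_\delta\Big)=0 .
\end{equation}

We use the following classical facts (H1)--(H5).
\begin{itemize}
\item[(H1)] $\fs$ is hermitian if and only if $\dim\fs_\beta=1$ and $\Sigma$ is of type
$C_r$ or $BC_r$, where $C_1=A_1$ (\cite[Ch.~X, Table~VI]{He78}). Type $C_r$ is the
{\it tube type}.
\end{itemize}
Let $\fs$ be hermitian for the rest of this section. Its roots are $\pm\gamma_i$,
$\frac12(\pm\gamma_i\pm\gamma_j)$ and, for type $BC_r$, $\pm\frac12\gamma_i$, where
$\beta=\gamma_1>\dots>\gamma_r>0$.
\begin{itemize}
\item[(H2)] The $\Inn(\fs)$-orbit of a non-zero vector of $\fs_\beta$ generates a proper
cone $C_\fs$ (\cite{Vi80}).
\end{itemize}
Let $e_j\in\fs_{\gamma_j}\cap C_\fs$ be normalized. For $0\le k\le r$, the element
$x_k:=\gamma_1^\vee+\dots+\gamma_k^\vee$ defines a grading $\fs=\bigoplus_{j=-2}^2\fs_j$.
Suppressing $k$ from the notation, we put
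\[ \fu:=\fs_1+\fs_2,\qquad \fq:=\fs_0+\fu,\qquad
\ff:=[\fs_2,\fs]=[\fs_2,\fs_{-2}]+\fu,\qquad
\fl:=\{\xi\in\fs_0\colon[\xi,\fs_2]=0\}. \]
Then $\fq=\ff\oplus\fl$, the orthogonal space of $\ff$ is $\fj:=\fl+\fu$, and $\fs_2$ is
central in $\fj$. For $k=0$ we have $\ff=0$ and $\fl=\fs$. For $k=r$ and $\fs$ of tube
type we have $\fs_1=0$ and $\fl=0$. For the next two facts, see \cite[Ch.~III]{AMRT10}
and \cite{FK94}.
\begin{itemize}
\item[(H3)] For $k\ge1$, the space $\fs_2$ is a simple euclidean Jordan algebra with
Jordan frame $e_1,\dots,e_k$. The group $S_2:=\langle e^{\ad[\fs_2,\fs_{-2}]}\rangle$ acts
on it as the identity component of the automorphism group of its open symmetric
cone $\Omega$.
\item[(H4)] $\fl=\fl_n\oplus\fl_c$ is a direct sum of ideals, where $\fl_c\subseteq\fm$
and $\fl_n$ is generated by the root spaces $\fs_\alpha$ with $\alpha$ in the span of
$\gamma_{k+1},\dots,\gamma_r$. The ideal $\fl_n$ is simple for $k<r$ and zero for $k=r$.
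\end{itemize}
For $k\ge 1$ we consider the convex cone
\[ \fl_+:=\{\xi\in\fl\colon [v,[v,\xi]]\in\cO\setminus\{0\}\ \text{ for all }0\ne v\in\fs_1\}. \]
The last fact is needed only in Section~\ref{sec:appl}. It expresses the positivity
of the hermitian map in the Siegel domain realization (\cite{KW65}).
\begin{itemize}
\item[(H5)] If $k=r$ and $\fs$ is not of tube type, then the center of $\fl$ is
one-dimensional and meets $\fl_+$.
\end{itemize}

\begin{lem}\label{lem:herm}
For $1\le k\le r$, the following assertions hold:
\begin{itemize}
\item[\rm(a)] $\pm\cO$ are the only non-zero pointed $S_2$-invariant closed convex cones
in $\fs_2$. In particular $C_\fs\cap\fs_2=\cO$.
\item[\rm(b)] $[v,\fs_1]\ne0$ for $0\ne v\in\fs_1$.
\item[\rm(c)] $\fl_+$ is open in $\fl$.
\item[\rm(d)] If $k<r$, then $C_\fs\cap\fl_n$ is a proper cone in $\fl_n$, and its relative
interior lies in $\fl_+$.
\end{itemize}
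\end{lem}

\begin{proof}
(a) By the Spectral Theorem, each element of $\fs_2$ is $S_2$-conjugate to some
$\sum_j t_je_j$, and the orbit of each $e_j$ generates $\cO$. An invariant closed cone
containing $\sum_j t_je_j$ contains
$t_ie_i=\lim_{t\to\infty}e^{-2t}e^{t\ad\gamma_i^\vee}\sum_jt_je_j$. This implies (a).

\nin(b) For $e:=e_1+\dots+e_k$, the triple $(x_k,e,-\theta e)$ is an $\fsl_2$-triple, so
that $w:=[\theta e,v]\ne0$. Now $\theta w\in\fs_1$ and
$\kappa(\theta e,[v,\theta w])=\kappa(w,\theta w)<0$.

\nin(c) The group $S_2$ fixes $\fl$ pointwise and is transitive on $(\cO^\star)^\circ$. So,
for one fixed $f$ in this open cone, $\xi\in\fl_+$ is equivalent to the positive
definiteness of $v\mapsto f([v,[v,\xi]])$.

\nin(d) The cone $C_\fs\cap\fl_n$ contains $e_r$ and spans an ideal of $\fl_n$, so it is
proper. For $\xi$ in this cone, $v\in\fs_1$ and $t\in\R$, we have
\begin{equation}\label{eq:parab}
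e^{t\ad v}\xi=\xi+t[v,\xi]+\tfrac{t^2}2[v,[v,\xi]]\in C_\fs ,
\end{equation}
so that $[v,[v,\xi]]\in\cO$. If this vanishes for an interior point $\xi$, then it
vanishes on all of $\fl_n$ because $\cO$ is pointed, and \eqref{eq:parab} yields
$[v,\fl_n]=0$. The centralizer of $\fl_n$ in $\fs_1$ is an $\fs_0$-submodule which does not
contain $\fs_{(\gamma_1+\gamma_r)/2}$. But $\fs_1$ is irreducible: root spaces are
irreducible under $\fm+\fa$ and satisfy $[\fs_\alpha,\fs_\delta]=\fs_{\alpha+\delta}$ for
$\alpha+\delta\neq0$ (\cite[Lemmas~2.2, 2.3]{Ne25a}), and any two roots of $\fs_1$ are
linked by successive additions of roots of $\fs_0$. Hence $v=0$.
\end{proof}

\begin{rem}\label{rem:Q}
The normalizer of $\fq$ in $\Inn(\fs)$ is $Le^{\ad\fu}$, where $L$ is the centralizer of
$x_k$. The group $L$ preserves the grading, $\kappa$, $\fl_n$, $\fl_c$ and $C_\fs$, hence also
$\cO$ and $\fl_+$. The group $e^{\ad\fu}$ acts trivially on $\fq/\ff\cong\fl$. Note that
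$\kappa$ is negative definite on $\fl_c$.
\end{rem}

\section{Recurrent cones}\label{sec:rec}

In this section $P$ is a second countable Lie group and $H$ a closed subgroup such that
$P/H$ carries a finite invariant measure. Further, $(\pi,F)$ is a finite-dimensional
real representation of $P$ and $D\subseteq F$ an $H$-invariant proper cone. The cone
$D_p:=\pi(p)D$ depends only on $pH$.

\begin{lem}\label{lem:rec}
Let $x\in\fp$ and $d\pi(x)=X+Y$, where $X$ and $Y$ commute and $Y$ is semisimple with
purely imaginary spectrum {\rm(}possibly $Y=0${\rm)}. For all $p\in P$ we then have:
\begin{itemize}
\item[\rm(a)] If $c_ne^{nX}\to A$ as $n\to\infty$, for some $c_n>0$, then $AD_p\subseteq D_p$.
\item[\rm(b)] If $X^2=0$, then $X=0$.
\item[\rm(c)] If $X^3=0\ne X$, then $X^2D_p\subseteq D_p$ and $X^2\mu\ne0$ for every
$\mu\in D_p^\circ$.
\item[\rm(d)] If $X$ is diagonalizable, then the spectral projections for its largest and
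its smallest eigenvalue map $D_p$ into itself.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $T$ be the compact group generated topologically by $e^Y$. The map
$(pH,t)\mapsto(\exp(x)pH,e^Yt)$ preserves a finite measure of full support on
$P/H\times T$. By Poincar\'e's Recurrence Theorem, its recurrent points are dense. If
$(pH,t)$ is recurrent, there are $n_j\to\infty$ and $g_j\to e$ in $P$ with
$\exp(n_jx)pH=g_jpH$ and $e^{n_jY}\to\mathbf 1$. The operators
$\pi(g_j)^{-1}e^{n_jY}c_{n_j}e^{n_jX}$ preserve $D_p$ and converge to $A$. Thus
$\pi(p)^{-1}A\pi(p)D\subseteq D$ holds for a dense set of $p$, and by continuity for all.

\nin(b) As $n^{-1}e^{\pm nX}\to\pm X$, applying (a) to $\pm x$ gives
$XD\subseteq D\cap-D=\{0\}$.

\nin(c) The inclusion follows from $2n^{-2}e^{nX}\to X^2$. If $X^2\mu=0$ for an interior
point $\mu$, then $\pm X^2\nu\in D_p$ for all small $\nu$. So $X^2=0$, which contradicts (b).

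\nin(d) These projections are limits of positive multiples of $e^{\pm nX}$.
\end{proof}

\section{The classification}\label{sec:class}

Let $M=G/H$ be small and effective. We write the largest semisimple ideal of $\g$ as
$\fs^0\oplus\fs^1\oplus\dots\oplus\fs^m$, where $\fs^0$ is compact and $\fs^1,\dots,\fs^m$ are
simple and non-compact. With its centralizer $\g^\sharp$ we have
\begin{equation}\label{eq:dec}
\g=\fs^0\oplus\fs^1\oplus\dots\oplus\fs^m\oplus\g^\sharp .
\end{equation}
Objects belonging to $\fs^i$ carry the superscript $i$. In
Subsections~\ref{ss:rad} and \ref{ss:simple} we assume that $M$ is causal, with cones
$C\subseteq\g/\fh$ and $D:=C^\star\subseteq E$, and analyze the summands of \eqref{eq:dec}.

\subsection{The normalizer of the stabilizer}

Let $P:=\{g\in G\colon\Ad(g)\fh=\fh\}\supseteq H$. This group acts on $\g/\fh$ and on $E$.

\begin{lem}\label{lem:P}
{\rm(a)} $P/H$ carries a finite invariant measure, and
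$\tr(\ad_{\fp/\fh}x)=0$ for $x\in\fp$.

\nin{\rm(b)} After replacing $H$ by a conjugate, $\fp$ contains $\fn$ and all
$\fa^i+\fs^i_+$.
\end{lem}

\begin{proof}
(a) The subgroup $H/H_e$ of $P/H_e$ is discrete. If $M$ is compact, then so is its closed
subset $P/H$. If $M$ has finite volume, then so has $P/H$ (\cite[Lemma~1.6]{Ra72}). In
both cases $H/H_e$ is a lattice, and therefore $P/H_e$ is unimodular.

\nin(b) The subalgebra $\fn+\sum_i(\fa^i+\fs^i_+)$ is solvable. Its integral subgroup preserves
a probability measure on $M$; for compact $M$ this follows from amenability. Push
this measure forward to $\mathbb P(\Lambda^d\g)$, $d=\dim\fh$, by
$gH\mapsto\Lambda^d(\Ad(g)\fh)$. An element $x$ of $\fn$, $\fa^i$ or $\fs^i_+$ acts on
$\Lambda^d\g$ by a nilpotent or a diagonalizable operator. So every orbit of $\exp(tx)$ in
the projective space converges as $t\to\infty$, and recurrent points are fixed. Hence
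almost every point is fixed by $\exp(\R x)$. Letting $x$ run through a basis, we find a
conjugate of $\fh$ as required.
\end{proof}

From now on $H$ is chosen as in (b). By (a), Lemma~\ref{lem:rec} applies to $(\g/\fh,C)$
and to $(E,D)$.

\subsection{The radical}\label{ss:rad}

\begin{defn}
We say that $\g^\sharp$ is of {\it Jacobi type} if it has a grading
$\g^\sharp=\fd\oplus V\oplus\fz$ in degrees $0,1,2$, where $\fz$ is the center and $\fd$ is
reductive and acts faithfully on $V$. For $V=0$ this means that $\g^\sharp=\fz$.
\end{defn}

\begin{prop}\label{prop:rad}
The ideal $\g^\sharp$ is of Jacobi type with $\fn=V\oplus\fz$, and
$\fh\subseteq\fs^0\oplus\dots\oplus\fs^m\oplus\fz$. Moreover,
\begin{equation}\label{eq:pos}
\mu([v,[v,x]])>0\quad\text{ for }\quad\mu\in D^\circ,\ x+\fh\in C^\circ,\ v\in\fn\setminus\fz .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: The nilradical.} Let $\mathfrak i$ be an abelian ideal of $\g$. Then
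$\mathfrak i\subseteq\fn\subseteq\fp$ and $(\ad y)^2=0$ for $y\in\mathfrak i$. By
Lemma~\ref{lem:rec}(b), the ideal $[\mathfrak i,\g]$ lies in $\fh$, so it vanishes. Thus all
abelian ideals are central, and in particular $\fz$ is the center of $\fn$. If $\fn$ had
nilpotency class $c\ge3$, then the $(c-1)$st term of its descending central series would
be a non-central abelian ideal. Hence $[\fn,\fn]\subseteq\fz$.

Effectivity gives $\fh\cap\fz=0$. So $[\fn,\fh\cap\fn]\subseteq\fh\cap\fz=0$, which shows that
$\fh\cap\fn\subseteq\fh\cap\fz=0$, and then $[\fn,\fh]\subseteq\fh\cap\fn=0$. The centralizer of
$\fn$ is an ideal of $\g$. An element of its radical spans, together with $\fn$, a nilpotent
ideal, because $[\g,\rad\g]\subseteq\fn$. So this radical is $\fz$, and
\begin{equation}\label{eq:cent}
\fh\subseteq\{y\in\g\colon[y,\fn]=0\}=\fs^0\oplus\dots\oplus\fs^m\oplus\fz .
\end{equation}
In particular $[\g^\sharp,\fh]=0$ and $\g^\sharp\subseteq\fp$.

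\nin{\bf Step 2: Positivity.} For $v\in\fn\setminus\fz$, the operator $X$ induced by $\ad v$ on
$\g/\fh$ satisfies $X^3=0$. It is non-zero because $0\ne[v,\fn]\subseteq\fz$. So
\eqref{eq:pos} follows from Lemma~\ref{lem:rec}(c).

\nin{\bf Step 3: The grading.} Fix $\mu$ and $x$ as in \eqref{eq:pos}. Then $\mu([\cdot,\cdot])$
is non-degenerate on $\fn/\fz$. Therefore the subalgebra
$\hat\fd:=\{y\in\g^\sharp\colon\mu([y,\fn])=0\}$ satisfies $\hat\fd+\fn=\g^\sharp$ and
$\hat\fd\cap\fn=\fz$. As $\hat\fd/\fz\cong\g^\sharp/\fn$ is reductive, the radical $\ft$ of $\hat\fd$
satisfies $[\ft,\hat\fd]\subseteq\fz$, and hence $[\ft,\g]\subseteq\fn$.

Let $t\in\ft$. Since $e^{\R\ad t}x\subseteq x+\fn$, the group $e^{\R\ad t}$ preserves the definite
quadratic form \eqref{eq:pos} on $\fn/\fz$. It acts trivially on the complement
$\fs^0\oplus\dots\oplus\fs^m\oplus\hat\fd/\fz$ of $\fn/\fz$ in $\g/\fz$. In the Jordan decomposition
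$\ad t=X+Y$, the semisimple part $Y$ therefore has purely imaginary spectrum, and the
nilpotent part satisfies $X\g\subseteq\fz$ and $X\fz=0$. Both parts vanish on $\fh$.
Lemma~\ref{lem:rec}(b) gives $X\g\subseteq\fh\cap\fz=0$, so that $\ad t$ is semisimple. It is also
nilpotent on $\hat\fd$, so $\ft$ is the center of $\hat\fd$. We conclude that $\hat\fd$ is reductive
and that $\fn$ is a semisimple $\hat\fd$-module. Choose a submodule $V$ with $\fn=V\oplus\fz$ and
an ideal $\fd$ with $\hat\fd=\fd\oplus\fz$. By \eqref{eq:cent}, $\fd$ acts faithfully on $V$.
\end{proof}

\subsection{The non-compact simple ideals}\label{ss:simple}

\begin{prop}\label{prop:simple}
For $\fs=\fs^i$, $i\ge1$, the following assertions hold:
\begin{itemize}
\item[\rm(a)] $\fs$ is hermitian.
\item[\rm(b)] There is a non-zero $y\in\fs_\beta$ such that, for all $p\in P_e$, the cone $D_p$
contains $y$ and the $\fs_\beta$-components of its elements lie in $[0,\infty)y$.
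\item[\rm(c)] For some $k\in\{0,\dots,r\}$, the group $P$ normalizes $\fq$, we have
$\ff\subseteq\fh$ and $\fl_n\subseteq\fp$, and the projection of $\fh$ to $\fs$ lies in
$\ff\oplus\fl_c$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1: A parabolic subalgebra.} As $\fa\subseteq\fp$, the subalgebra $\fp$ is a sum of
$\fa$-weight spaces. Let $\Phi:=\{\alpha\in\Sigma\colon\fp\cap\fs_\alpha\ne0\}\supseteq\Sigma^+$. If
$\alpha\in\Phi$ is negative and $0\ne y\in\fp\cap\fs_\alpha$, then
$\fs_\alpha=(\ad y)^2\fs_{-\alpha}\subseteq\fp$. So $\fp$ contains all $\fs_\alpha$, $\alpha\in\Phi$, and
\[ \fq:=\fm+\fa+\sum_{\alpha\in\Phi}\fs_\alpha \]
is a parabolic subalgebra containing the projection of $\fp$ to $\fs$. Its nilradical $\fu$ is
the kernel of the restriction of $\kappa$ to $\fp\cap\fs$. Hence $P$ normalizes $\fu$ and
$\fq=\fu^\perp$.

Choose a dominant $x\in\fa$ with $\Phi=\{\alpha\colon\alpha(x)\ge0\}$. The eigenvalues of $\ad x$
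on $\fp$ are non-negative and its trace on $\fp/\fh$ vanishes, so that $\fu\subseteq\fh$. For the
projection $E_\fs$ of $E$ to $\fs$, we obtain
\[ E_\fs\subseteq\fq\quad\text{ and }\quad\fu\subseteq E . \]
If $\fq=\fs$, then $\fs\subseteq\fp$, so that $\fs\cap\fh$ is an ideal of $\g$. In this case
$[\fs,\fh]=0$ and $\fs\subseteq E$. In all cases $\fs_\beta\subseteq E$. Lemma~\ref{lem:rec}(b),
applied to $E$, shows that, for $y\in\fu$,
\begin{equation}\label{eq:star}
(\ad y)^2E_\fs=0\quad\Longrightarrow\quad[y,\g]\subseteq\fh\ \text{ and }\ [y,\fu]=0 .
\end{equation}
By \eqref{eq:long}, this applies to every long root space contained in $\fu$. Finally,
Lemma~\ref{lem:rec}(d), for a regular dominant element of $\fa$, shows that the projection
$E\to\fs_\beta$ maps each $D_p$ into itself. In particular $D_p\cap\fs_\beta\ne0$. If $\fq=\fs$,
the same holds for $\fs_{-\beta}$.

\nin{\bf Step 2: $\dim\fs_\beta=1$.} Suppose that $y,y'\in\fs_\beta$ are normalized with
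$\kappa(y',\theta y)=0$. Then $w:=[y',\theta y]$ lies in $\fm$, so that $w=\theta w=[\theta y',y]$.
The Jacobi identity and $[y,y']=0$ give
\[ [y',w]=[[y',\theta y'],y]=-2y,\qquad [y,w]=-[[y,\theta y],y']=2y'. \]
If $\fq\ne\fs$, we choose $y\in D$. By \eqref{eq:star} we have $w\in\fh$, and $e^{\R\ad w}$ rotates
$y$ into $-y$. If $\fq=\fs$, we choose $y$ with $\theta y\in D$. Then Lemma~\ref{lem:rec}(c) shows
that $D$ contains $(\ad y)^2\theta y=2y$ and $(\ad y')^2\theta y=-2y$. Both conclusions contradict
the pointedness of $D$.

Thus $\fs_\beta=\R y$, and each $D_p$ contains exactly one of $\pm y$. The two sets
$\{p\colon\pm y\in D_p\}$ are closed and disjoint, so one of them contains $P_e$. This proves
(b) and shows that $-y\notin\Ad(P_e)y$.

\nin{\bf Step 3: $\fs$ is hermitian.} If $\Sigma$ is not of type $C_r$ or $BC_r$, there is a long
root $\alpha$ with $\beta(\alpha^\vee)=1$. The root $\alpha':=\beta-\alpha$ has the same two
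properties, and both are positive. If $-\alpha\in\Phi$ and $u\in\fs_\alpha$ is normalized, then
$\exp(\pi(u+\theta u))\in P_e$ acts on $\fs_\beta$ by $(-1)^{\beta(\alpha^\vee)}=-1$, contrary to
Step~2. So $\fs_\alpha\subseteq\fu$, and likewise $\fs_{\alpha'}\subseteq\fu$. Now \eqref{eq:star}
gives $[\fs_\alpha,\fs_{\alpha'}]=0$, which is impossible because $\alpha'(\alpha^\vee)=-1$. In
view of (H1), this proves (a).

\nin{\bf Step 4: The position of $\fh$.} If $\fq=\fs$, then (c) holds with $k=0$ by Step~1.
Otherwise let $k$ be maximal with $\gamma_k(x)>0$. If $\gamma_1(x)>\gamma_k(x)$, then $\fu$
contains the root spaces of $\gamma_k$ and $\frac12(\gamma_1-\gamma_k)$. They do not commute,
contradicting \eqref{eq:star}. So $x$ is a positive multiple of $x_k$, and $\fq$ is the
subalgebra from Section~\ref{sec:herm}. As $(\ad y)^2\fq=0$ for $y\in\fs_2$, we get
$\ff=[\fs_2,\fs]\subseteq\fh$ from \eqref{eq:star}. For $k=r$ we are done.

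Let $k<r$. By (H4), $\fl_n\subseteq\fp$, so that $\fl_n\cap\fh$ is an ideal of $\fl_n$. Suppose that
$\fl_n\subseteq\fh$. Then $E_\fs\subseteq\fl_c+\fu\subseteq\fm+\fu$. For
$0\ne v\in\fs_{(\gamma_1+\gamma_r)/2}\subseteq\fs_1$, we have $(\ad v)^2\fu=0$ and
$(\ad v)^2\fm\subseteq\fs_{\gamma_1+\gamma_r}=0$. So \eqref{eq:star} contradicts
Lemma~\ref{lem:herm}(b). Hence $\fl_n\cap\fh=0$. If $z\in\fh$ has its $\fs$-component in $\fl$,
then $[\fl_n,z]\subseteq\fl_n\cap\fh=0$, so that this component lies in $\fl_c$.
\end{proof}

\subsection{The classification theorem}

\begin{defn}\label{def:data}
Suppose that each $\fs^i$, $i\geq1$, is hermitian of real rank $r_i$ and that $\g^\sharp$ is of
Jacobi type. For integers $0\le k_i\le r_i$, we put
\[ \fq:=\fs^0\oplus\bigoplus_i\fq^i\oplus\g^\sharp,\quad \ff:=\bigoplus_i\ff^i,\quad
\fb:=\fs^0\oplus\bigoplus_i\fl^i\oplus\g^\sharp,\quad
\fc:=\fs^0\oplus\bigoplus_i\fl^i_c\oplus\fz . \]
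Let $Q$ be the normalizer of $\fq$ in $G$. It acts on $\fb\cong\fq/\ff$, and it preserves $\fc$
and a scalar product on $\fc$ (Remark~\ref{rem:Q}). For $\lambda$ in $\fb^*$ or $\fc^*$, we write
$\lambda^i$ for the element of $\fl^i$, resp., $\fl^i_c$, that represents the restriction of
$\lambda$ with respect to $\kappa$.
\end{defn}

\begin{thm}[Classification of small causal homogeneous spaces]\label{thm:main}
Let $G$ be a connected Lie group and $M=G/H$ an effective homogeneous space of positive
dimension which is compact or has finite invariant volume. Then $M$ is causal if and only
if, after replacing $H$ by a conjugate, the following conditions hold:
\begin{itemize}
\item[\rm(C1)] In \eqref{eq:dec}, the ideals $\fs^1,\dots,\fs^m$ are hermitian and
$\g^\sharp=\fd\oplus V\oplus\fz$ is of Jacobi type.
\item[\rm(C2)] For suitable $k_1,\dots,k_m$, we have $H\subseteq Q$ and $\fh=\ff\oplus\fy$ with
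a subalgebra $\fy\subseteq\fc$.
\item[\rm(C3)] There is an $H$-fixed $\lambda\in\fc^*$, vanishing on $\fy$, such that
\begin{itemize}
\item[\rm(a)] some $x\in\fd$ satisfies $\lambda([v,[v,x]])>0$ for all $0\ne v\in V$;
\item[\rm(b)] $\lambda^i\in\fl^i_+\cup-\fl^i_+$ whenever $k_i=r_i$ and $\fs^i$ is not of tube type;
\item[\rm(c)] $\lambda\ne0$ if $\fb=\fc\ne\fy$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
Whenever (C1) and (C2) hold, we have
\[ E\subseteq\ff^\perp=\bigoplus_i\fj^i\oplus(\fs^0\oplus\g^\sharp)^*=\bigoplus_i\fu^i\oplus\fb^* . \]
The projection $\rho\colon\ff^\perp\to\fb^*$ is the restriction to $\fq/\ff$. It is
$Q$-equivariant, and $E$ is the inverse image of the annihilator of $\fy$.

\medskip\nin{\bf Necessity.} Conditions (C1) and (C2) follow from Propositions~\ref{prop:rad}
and \ref{prop:simple}. The restrictions of the elements of $D^\circ$ to $\fc$ form a non-empty
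open convex $H$-invariant subset $O$ of $(\fc/\fy)^*$. The closure of the image of $H$ in
${\rm GL}(\fc^*)$ is compact and preserves $O$. Averaging yields an $H$-fixed $\lambda\in O$, say
$\lambda=\mu|_\fc$ with $\mu\in D^\circ$.

Condition (a) follows from \eqref{eq:pos}, where only the $\fd$-component of $x$ contributes.

For (b), let $0\ne v\in\fs^i_1$ and let $X$ be its action on $E$. Then $X^3=0$, and $X\ne0$ by
Lemma~\ref{lem:herm}(b). So Lemma~\ref{lem:rec}(c) shows that $[v,[v,\lambda^i]]=X^2\mu$ is a
non-zero element of $D\cap\fs^i_2$. This cone is pointed, and it is $S_2^i$-invariant because
$\ff\subseteq\fh$. By Lemma~\ref{lem:herm}(a) it is one of $\pm\cO^i$.

In the situation of (c), $\rho|_E$ is the spectral projection for the smallest eigenvalue $0$ of
$\sum_ix_{k_i}\in\fh$. By Lemma~\ref{lem:rec}(d), $O$ lies in the pointed cone $D$. As $O$ is open
in the non-zero space $(\fc/\fy)^*$, it does not contain $0$.

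\medskip\nin{\bf Sufficiency.} If $\fb=\fy$, then $\lambda=0$ and $k_i=r_i$ for all $i$. By (b), all
$\fs^i$ are of tube type. So $E=\bigoplus_i\fs^i_2$ contains the $Q$-invariant proper cone
$\prod_i\cO^i$. We now assume that $\fb\ne\fy$.

\nin{\bf Step 1.} We construct an $H$-invariant proper cone $D_\fb\subseteq\fb^*$, a point
$\nu\in D_\fb^\circ$ and signs $\eps_i$ such that
\begin{equation}\label{eq:nu}
\nu|_\fc=\lambda\quad\text{ and }\quad\nu^i\in\eps_i\fl^i_+\ \text{ whenever }k_i\ge1 .
\end{equation}
If $k_i=r_i$, then $\fl^i\subseteq\fc$, and the second condition follows from the first. This is
(b) if $\fs^i$ is not of tube type, and otherwise $\fl^i_+=\fl^i=\{0\}$. If $\fb=\fc$, we can thus
take $\nu=\lambda\ne0$ and a circular cone around $\lambda$.

Let $\fb\ne\fc$. We write $\fb=\fb_1\oplus\fb_2$, where $\fb_1\ne0$ is the sum of the $\fl^i_n$ and,
if $V\ne0$, of $\g^\sharp$, and $\fb_2\subseteq\fc$ is the sum of the remaining summands. On $\fb_2$
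we put $\nu:=\lambda$.

For $k_i<r_i$, the cone $C_{\fs^i}\cap\fl^i_n\subseteq\fl^i_n\cong(\fl^i_n)^*$ is proper and
$Q$-invariant. Pick an interior point $\xi$ and put $\nu^i:=t\xi+\lambda^i$ with $t>0$. If $k_i\ge1$,
then $\nu^i\in\fl^i_+$ for large $t$, by Lemma~\ref{lem:herm}(c),(d).

If $V\ne0$, let $x$ be as in (a). For a small neighborhood $U$ of $x$ in $\fd$ and a small
$\delta>0$, the proper cone $Z:=\{z\in\fz\colon\lambda(z)\ge\delta\|z\|\}$ satisfies the hypothesis of
Lemma~\ref{lem:jacobi}. As $\fd$ acts faithfully on $V$, we obtain a proper $\Ad(G)$-invariant cone
$J\subseteq\g^\sharp$ with $J\cap\fz=Z$. The restrictions to $\fz$ of the interior points of $J^\star$
fill the interior of $Z^\star$, which contains $\lambda|_\fz$. So we can choose
$\nu|_{\g^\sharp}\in(J^\star)^\circ$ extending $\lambda|_\fz$.

The product of these cones is a $Q$-invariant proper cone in $\fb_1^*$ with interior point
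$\nu|_{\fb_1}$. Each element of $Q$ has an eigenvalue of modulus at least $1$ on $\fb_1^*$, because
it preserves $\kappa$ on $\fl^i_n$ and fixes $\fz$ pointwise. Now Lemma~\ref{lem:ext} provides a
cone $D_\fb$, which is even $Q$-invariant.

\nin{\bf Step 2.} For $k_i\ge1$, let $J^i\subseteq\fj^i=\fl^i\oplus\fs^i_1\oplus\fs^i_2$ be the cone from
Lemma~\ref{lem:jacobi} for $Z=\cO^i$ and $U=\fl^i_+$. It is $Q$-invariant by Remark~\ref{rem:Q}.
Consider the $H$-invariant closed convex cone
\[ \widetilde D:=\{\mu\in\ff^\perp\colon\rho(\mu)\in D_\fb,\ \text{ and the $\fj^i$-component of $\mu$
lies in }\eps_iJ^i\text{ whenever }k_i\ge1\}. \]
It is pointed because $D_\fb$ and the cones $J^i\cap\fu^i=\cO^i$ are pointed. For
$\omega_i\in\Omega^i$, the point $\nu+\sum_{k_i\geq 1}\eps_i\omega_i$ is interior to $\widetilde D$ by
\eqref{eq:nu} and Lemma~\ref{lem:jacobi}. It lies in $E$ because $\lambda(\fy)=0$. Hence
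$\widetilde D\cap E$ is an $H$-invariant proper cone in $E$.
\end{proof}

\begin{rem}\label{rem:main}
(a) If $\g$ is semisimple and $\fh$ is parabolic, then $\fh=\fq$, i.e., $\fb=\fy$. As we have seen,
(C3) then says that all $\fs^i$ are of tube type with $k_i=r_i$, and effectivity gives $\fs^0=0$.
This recovers \cite[Thm.~2.5]{Ne25a}.

\nin(b) The flag manifold $G/Q$, over which $M$ fibers, is a product of manifolds of boundary
components. If some $k_i$ is positive, then $x_{k_i}\in\fh$ has positive trace on $E$. So only the
case $k_1=\dots=k_m=0$ occurs for spaces with an invariant measure.

\nin(c) Neither smallness nor transitivity can be dropped. Every Lie group has left invariant
causal structures, and every linear group embeds into some ${\rm Sp}_{2n}(\R)$ and thus acts
causally on a Lagrangian Gra\ss{}mannian.
\end{rem}

\section{Applications and examples}\label{sec:appl}

\subsection{Invariant cones in the Lie algebra}

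\begin{cor}\label{cor:lattice}
Suppose that $\g$ is not compact semisimple. If $G$ has an effective small causal homogeneous
space, then $\g$ contains an $\Ad(G)$-invariant proper cone. In particular, for a lattice
$\Gamma\subseteq G$, the space $G/\Gamma$ is causal if and only if $G$ carries a biinvariant causal
structure.
\end{cor}

\begin{proof}
If $\g$ is compact, take a circular cone around a non-zero central element. Otherwise (C1) and
(C3)(a) hold, so that Step~1 of the sufficiency proof applies with all $k_i=0$. Then $Q=G$ and
$\fb=\g\ne\fc$, and the dual of $D_\fb$ is the required cone. Conversely, a biinvariant causal
structure descends to $G/\Gamma$.
\end{proof}

For semisimple groups, the minimal invariant cones provide a second criterion.

\begin{prop}\label{prop:min}
Let $M$ be effective and small, and suppose that $\g=\fs^1\oplus\dots\oplus\fs^m$. Then $M$ is causal
if and only if all $\fs^i$ are hermitian and, for suitable signs, the image of
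$\sum_i\pm C_{\fs^i}$ in $\g/\fh$ has pointed closure. Every $H$-invariant proper cone in $\g/\fh$
contains one of these images.
\end{prop}

\begin{proof}
The closure of such an image is $H$-invariant and generating, so the condition is sufficient.
Conversely, let $C$ be given, $\fs=\fs^i$, $N:=\exp\fs_+\subseteq P_e$, and let $y$ be as in
Proposition~\ref{prop:simple}(b). Then $\mu(-\theta y)\ge0$ for $\mu\in D_n$, $n\in N$. This means
that $\Ad(N)(-\theta y)$ is mapped into $C$. The ray through $-\theta y$ lies in $C_\fs$ or in
$-C_\fs$, so it is invariant under the minimal parabolic subgroup $B^-$ opposite to $N$. As $NB^-$
is dense, $\Ad(N)(-\theta y)$ generates this cone.
\end{proof}

\subsection{Simple groups}

\begin{ex}\label{ex:su}
Let $\fs=\su_{r,s}(\C)$ with $r<s$, and $k=r$. In blocks of sizes $r$, $s-r$, $r$, adapted to a pair
of transversal maximal isotropic subspaces, $\fl$ consists of the traceless matrices
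$\xi=\diag(it\mathbf 1,B,it\mathbf 1)$ with $t\in\R$ and $B\in\fu_{s-r}(\C)$. Identifying $\fs_1$ with
$M_{r,s-r}(\C)$ and $\fs_2$ with $\fu_r(\C)$, we have
\[ [v,[v,\xi]]=2v(B-it\mathbf 1)v^*\quad\text{ and }\quad\tr(\xi'\xi)=\tr(B'(B-it\mathbf 1)). \]
So $\xi\in\pm\fl_+$ means that $i(B-it\mathbf 1)$ is definite. By separation, a subspace
$\fy\subseteq\fl$ is orthogonal to an element of $\fl_+$ if and only if $iB'$ is indefinite for all
$0\ne\xi'\in\fy$.
\end{ex}

\begin{cor}\label{cor:simple}
Let $\g$ be non-compact simple and $H\ne G$ a closed subgroup for which $G/H$ is small. Then $G/H$
is causal if and only if $\g$ is hermitian and $\fh$ is conjugate to $\ff\oplus\fy$, for some
$k\in\{0,\dots,r\}$ and a subalgebra $\fy\subseteq\fl_c$, with the following restrictions for $k=r$:
\begin{itemize}
\item if $\g=\so^*(4r+2)$, $r\ge2$, or $\g=\fe_{6(-14)}$, then $\fy=0$;
\item if $\g=\su_{r,s}(\C)$, $r<s$, then $iB'$ is indefinite for all $0\ne\xi'\in\fy$.
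\end{itemize}
\end{cor}

\begin{proof}
If $\fh=\ff\oplus\fy$, then $\fu$ is the kernel of $\kappa$ on $\fh$, so that $H\subseteq Q$. Unless
$k=r$ and $\g$ is not of tube type, (C3) holds with $\lambda=0$. In the remaining case, averaging
shows that (C3) holds if and only if $\fy$ is orthogonal to an element of $\fl_+$. For
$\su_{r,s}(\C)$ we apply Example~\ref{ex:su}. For the other two types, $\dim\fl=1$ and we apply (H5).
\end{proof}

\begin{ex}
Each family contains compact spaces of $G=\Inn(\g)$.

\nin(a) For $k<r$, let $\Gamma\subseteq\Inn(\fl_n)$ be a cocompact lattice (\cite{Bo63}) and $H$ its
inverse image under $Q\to\Aut(\fl_n)$. Then $G/H$ is compact and $\fy=\fl_c$.

\nin(b) For $k=r$ and $\g$ of tube type, $H=Q$ yields the causal flag manifold.

\nin(c) For $k=r$ and $\g$ not of tube type, let $H$ be the connected subgroup with Lie algebra
$\ff\oplus[\fl,\fl]=\R x_r+[\fq,\fq]$. This subalgebra is algebraic and contains $\fa+\fs_+$, so $H$ is
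closed and cocompact. By (H5), $G/H$ is causal and $Q_e/H$ is a circle. So, although the Shilov
boundary $G/Q$ is not causal, a circle bundle over it is. For $\su_{1,n}(\C)$ this is, up to
covering, the Fefferman bundle of $\bS^{2n-1}$.
\end{ex}

\subsection{A simply connected example}

\begin{ex}\label{ex:sc}
Let $G=\SU_{1,n}(\C)\times\SU_2(\C)$ with $n\ge2$. The stabilizer $Q^1\subseteq\SU_{1,n}(\C)$ of an
isotropic line acts on this line by a character $\chi$. With $\chi_1:=\chi/|\chi|$, we put
\[ H:=\big\{\big(q,\diag(\chi_1(q),\chi_1(q)^{-1})\big)\colon q\in Q^1\big\}. \]
The subgroup $\SU_n(\C)\times\SU_2(\C)$ is transitive on $G/H$, with stabilizer
$\SU_{n-1}(\C)\times\{\mathbf 1\}$. Hence $G/H\cong\bS^{2n-1}\times\bS^3$. In the notation of
Example~\ref{ex:su}, we have $\fc=\fl\oplus\su_2(\C)$ and
$\fy=\{(\xi,\diag(it,-it))\colon\xi\in\fl\}$. The functional
$\lambda(\xi,\eta):=t-{\rm Im}\,\eta_{11}$ is $H$-fixed and vanishes on $\fy$, and $\lambda^1$ is a
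non-zero central element of $\fl$. So (C3) holds, and $\bS^{2n-1}\times\bS^3$ has a causal structure
invariant under the non-compact group $G$.
\end{ex}

\section{Wedge regions}\label{sec:wedge}

Flag manifolds are rare among the spaces in Theorem~\ref{thm:main}. In this section we show that
modular flows single them out. The assumption $h\in[\g,\g]$ below is automatic if $\g$ is semisimple,
and also if $h$ is conjugate to $-h$.

\begin{thm}\label{thm:wedge}
For an effective small causal space $M=G/H$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $W_M^+(h)\ne\emptyset$ for some Euler element $h\in[\g,\g]$.
\item[\rm(ii)] $\g$ is semisimple and $M$ is a finite covering of a causal flag manifold of $G$.
\end{itemize}
\end{thm}

\begin{proof}
(ii) $\Rightarrow$ (i): By Remark~\ref{rem:main}(a), $\fh$ is the sum of the eigenspaces for $0$ and
$1$ of the Euler element $h:=\frac12\sum_ix_{r_i}$. Choose $y$ with $[h,y]=-y$ and
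$y+\fh\in C^\circ$. Then $e^{\ad y}h=h+y$ shows that $\exp(-y)H\in W_M^+(h)$.

\nin(i) $\Rightarrow$ (ii): After conjugating $h$, we have $h+\fh\in C^\circ$, i.e.,
\begin{equation}\label{eq:time}
\mu(h)>0\quad\text{ for }\quad0\ne\mu\in D .
\end{equation}
An eigenvector $v+\fz$ of $\ad h$ in $\fn/\fz$ would satisfy $[v,[v,h]]=0$, contradicting
\eqref{eq:pos}. So $V=0$ and $\g^\sharp=\fz$.

Let $\fs=\fs^i$, $i\geq1$. Since $D\cap\fs\ne0$, the component $h^i$ is non-zero, hence an Euler
element of $\fs$. A look at the roots shows that $\fa$ contains no Euler element for type $BC_r$, and
that for type $C_r$ each one satisfies $\gamma_r(\cdot)=\pm1$. In particular $\fs$ is of tube type.
By the Bruhat decomposition, there are $n\in\exp\fs_+$ and an Euler element $h_0\in\fa$ such that
$\Ad(n)$ maps the $1$-eigenspace of $\ad h_0$ onto that of $\ad h^i$. Choose
$\delta\in\{\pm\gamma_r\}$ with $\delta(h_0)=1$. Then $\Ad(n)\fs_\delta$ is orthogonal to $h^i$.

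If $k_i<r_i$, then $\fs_{\pm\delta}\subseteq\fl_n\subseteq E\cap\fp$. Applying Lemma~\ref{lem:rec}(c)
to a non-zero element of $\fs_\delta$ and using \eqref{eq:long}, we see that
$D_{n^{-1}}\cap\fs_\delta\ne0$. So $D$ contains a non-zero element of $\Ad(n)\fs_\delta$, contradicting
\eqref{eq:time}. Hence $k_i=r_i$ for all $i$, and $\fb=\fc=\fs^0\oplus\fz$.

The components of $h$ in $\fs^0$ and $\fz$ vanish. By Lemma~\ref{lem:rec}(d), $\rho(D)\subseteq D$, and
this cone spans $(\fc/\fy)^*$ and annihilates $h$. So \eqref{eq:time} forces $\fy=\fc$, and effectivity
gives $\fc=0$. Therefore $\g$ is semisimple, $\fh=\fq$ and $P=Q$. The discrete space $Q/H$ is finite
by Lemma~\ref{lem:P}(a), and $G/Q$ is causal by Theorem~\ref{thm:main}.
\end{proof}

\section{Perspectives and open problems}\label{sec:persp}

\begin{prob}
Theorem~\ref{thm:main} decides which spaces are causal, and Proposition~\ref{prop:min} finds the
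minimal causal structures for semisimple groups without compact factors. We have not determined all
causal structures. For a cocompact lattice $\Gamma$ in a hermitian group, describe all
$\Gamma$-invariant proper cones in $\g$.
\end{prob}

\begin{prob}
Determine the full automorphism groups of the minimal causal structures on the spaces in
Corollary~\ref{cor:simple}. They can be larger than $G$, as the Fefferman bundle of $\bS^{2n-1}$,
with its conformal action of $\so_{2,2n}(\R)$, shows.
\end{prob}

\appendix
\section{Two constructions of invariant cones}

\begin{lem}\label{lem:jacobi}
Let $\fj=\fj_0\oplus\fj_1\oplus\fj_2$ be a graded Lie algebra in which $\fj_2$ is central. Let
$Z\subseteq\fj_2$ be a proper cone and $U\subseteq\fj_0$ a non-empty open subset such that
$[v,[v,\xi]]\in Z\setminus\{0\}$ for $\xi\in U$ and $0\ne v\in\fj_1$. Then
\[ J:=\{x_0+x_1+x_2\in\fj\colon x_2+[v,x_1]+\tfrac12[v,[v,x_0]]\in Z\ \text{ for all }v\in\fj_1\} \]
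is a closed convex cone, invariant under $e^{\ad\fj_1}$ and under all graded automorphisms preserving
$Z$. Moreover,
\[ U+Z^\circ\subseteq J^\circ,\qquad J\cap(\fj_1+\fj_2)=Z,\qquad
J\cap-J=\{x_0\in\fj_0\colon[x_0,\fj_1]=0\}. \]
\end{lem}

\begin{proof}
The expression defining $J$ is the $\fj_2$-component of $e^{\ad v}x$. So the invariance follows from
$e^{\ad v}e^{\ad w}=e^{\ad(v+w)}$ for $v,w\in\fj_1$. Clearly $U+Z\subseteq J$. For $\xi\in U$, the map
$\ad\xi$ is injective on $\fj_1$. Therefore $(v,\xi,z)\mapsto e^{\ad v}(\xi+z)$ is a submersion along
$\{0\}\times U\times Z^\circ$, which gives $U+Z^\circ\subseteq J^\circ$.

The bracket on $\fj_1$ is non-degenerate by hypothesis. If $x_1+x_2\in J$, then
$x_2+\R[v,x_1]\subseteq Z$ for all $v$, so that $x_1=0$. If $x\in J\cap-J$, then $x_2$, $[v,x_1]$ and
$[v,[v,x_0]]$ vanish for all $v$. The map $(v,w)\mapsto[v,[w,x_0]]$ is symmetric because $\fj_2$ is
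central, so it vanishes too. Hence $x_1=0$ and $[\fj_1,x_0]=0$.
\end{proof}

\begin{lem}\label{lem:ext}
Let a group $\Gamma$ act linearly on finite-dimensional spaces $F_1$ and $F_2$, preserving a proper
cone $D_1\subseteq F_1$ and a norm on $F_2$. Suppose that each element of $\Gamma$ has an eigenvalue of
modulus at least $1$ on $F_1$. Then every $\mu\in D_1^\circ\times F_2$ is an interior point of a
$\Gamma$-invariant proper cone in $F_1\oplus F_2$.
\end{lem}

\begin{proof}
Write $\mu=(\mu_1,\mu_2)$ and pick $x\in(D_1^\star)^\circ$ and a norm on $F_1$. There is an $\eps>0$ such
that $D_1$ contains the closed $\eps$-ball around $\mu_1$ and $\langle\nu,x\rangle\ge\eps\|\nu\|$ on
$D_1$. For $\nu\in F_1$ with $\|\nu\|\le\eps$ and $\gamma\in\Gamma$, we get
\[ 2\|\gamma\nu\|\le\|\gamma(\mu_1+\nu)\|+\|\gamma(\mu_1-\nu)\|\le2\eps^{-1}\langle\gamma\mu_1,x\rangle . \]
Endow $F_1\oplus F_2$ with the maximum norm and extend $x$ by zero. As $\|\gamma|_{F_1}\|\ge1$, it
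follows that $\langle\gamma\mu,x\rangle\ge\eps^2\|\gamma\|$ for all $\gamma$. Hence there are
neighborhoods $U$ of $\mu$ and $U'$ of $x$ with $\langle\Gamma U,U'\rangle\subseteq[0,\infty)$. The
closed convex cone generated by $\Gamma U$ is invariant and contains $U$, and its dual contains $U'$.
\end{proof}

\end{document}
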